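# Measure-Valued Solutions of a Nonlocal Conservation Law as Limits of Re-entrant Queueing Lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the standard continuum model of a highly re-entrant factory from the queueing dynamics of its lots and machines. Lots pass $N$ times through a line of first-in, first-out machines with general random processing times. The distribution of the work in progress stays within an expected distance $O(N^{-1/2})$, per unit of mass, of the measure-valued solution of a nonlocal conservation law, whose velocity we identify. The rate is sharp. The bound holds for all times and all release schedules at once, and its constant does not depend on the numbers of machines and lots. Consequently, optimal impulsive controls of the standard model are asymptotically optimal for the factory among all feedback policies. For exponential machines we also derive the limit equations for the PULL and PUSH dispatch policies. Under PUSH, point masses form out of smooth data.

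## 1. Introduction

This article derives, from a stochastic model of individual lots and machines, the nonlocal conservation law

$$
\partial_t\rho+\partial_x\big(\alpha(W(t))\rho\big)=0,\qquad W(t)=\rho_t([0,1)),\tag{1.1}
$$

with an initial state $\rho_{\rm in}$ and an influx $\mu$ at $x=0$ that are finite Borel measures. The variable $x\in[0,1)$ is the stage of production, and $W$ is the load of the factory.

Armbruster, Marthaler, Ringhofer, Kempf, and Jo [4] proposed (1.1) for semiconductor manufacturing, and compared it with discrete-event simulations. Its well-posedness and optimal control were studied in [10, 19]. Since minimizing sequences of controls may become impulsive, Gong and Kawski [15] extended the theory to measures. They named the treatment of PUSH and PULL dispatch in this setting as a challenge. These works take the equation as their starting point. To our knowledge, no theorem has shown that a factory with many machines obeys it, or that its optimal controls work in such a factory.

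Several classical results come close. For one machine, the limit of many passes is Kleinrock's passage from round robin to processor sharing [18]. Replacing a network by one load-dependent server is exact in the steady state of product-form networks [9]. For a fixed Markov chain it is justified by separation of time scales [11], with errors that depend on the state space. Fluid limits of re-entrant lines [13] keep the route fixed and see only mean processing times. Long lines without re-entry lead to local conservation laws [2, 22]. The kinetic derivation in [5] starts from prescribed statistics of the throughput time.

The problem treated here differs in three ways. The numbers of machines and lots may grow at any rate relative to the number $N$ of passes. The processing times are general, so there is no product form. Finally, releases may come in large batches and may depend on the state of the factory, or even on future processing times. Our main result, Theorem 4.2, compares the empirical measure $\hat\rho$ of the lots with the solution of (1.1):

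$$
\mathbb E\,\sup_{\text{schedules}}\ \sup_{t\ge0}\|\hat\rho_t-\rho_t\|\le C\,M\,N^{-1/2}.
$$

Here $M$ is the total mass, and $C$ depends only on a moment ratio of the processing times. The flux $W\alpha(W)$ is the throughput of the same machines run as a closed loop with constant load $W$. For many identical exponential machines this gives the customary law $\alpha(W)=1/(1+W)$.

Section 2 sets up the models and proves a contraction property of Lagrangian solutions. Section 3 contains the central estimate, for the throughput of a line with varying load. Section 4 proves the main theorem, shows its sharpness, and applies it to optimal control. Section 5 treats PULL and PUSH.

## 2. The factory, the speed law, and technical preparation

### 2.1. The re-entrant line

There are $K$ single-server machines with unlimited buffers. A *pass* is one trip through the machines $1,\dots,K$, in this order. There are $J$ lots, with release times $0\le r_1\le\dots\le r_J$. Lot $j$ needs $N_j$ passes, where $1\le N_1\le\dots\le N_J\le N$, and $N_j=N$ whenever $r_j>0$. The lots with $N_j<N$ are the initial work in progress.

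A lot joins the queue at machine 1 on release and after every pass but its last. It exits at the time $e_j$ at which its last pass ends, and it is *present* during $[r_j,e_j)$. Until section 5, all queues are first in, first out (FIFO). Lots released together queue in the order of their labels, ahead of a lot returning at that instant. The $i$-th operation of machine $k$ takes the time $s_{i,k}$.

**Blanket assumption.** The $s_{i,k}$ are positive and independent, and their laws depend only on $k$. Their means $m_k$ satisfy $(\mathbb E s_{i,k}^5)^{1/5}\le\kappa m_k$. The unit of time is chosen so that $\max_k m_k=1$. Constants $C$ depend only on $\kappa$.

Let $w(\tau)$ be the number of lots present at time $\tau$. Let $L_j(\tau)$ be the number of passes that lot $j$ has completed, and let $D=\sum_jL_j$. Put

$$
n=\sum_k m_k\ge1,\qquad M=J/n .
$$

Each lot receives the mass $1/n$, and macroscopic time is $t=\tau/(nN)$. The state and the data are

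$$
\hat\rho_t=\frac1n\sum_{j\text{ present at }nNt}\delta_{1-(N_j-L_j(nNt))/N},\qquad
\rho_{\rm in}=\frac1n\sum_{N_j<N}\delta_{1-N_j/N},\qquad
\mu=\frac1n\sum_{N_j=N}\delta_{r_j/(nN)}.\tag{2.1}
$$

Write $\hat W(t)=\hat\rho_t([0,1))$ and $U(t)=\mu([0,t])$. For signed measures on $[0,1)$ we use the norm

$$
\|\nu\|=\int_0^1|\nu([0,x])|\,dx.\tag{2.2}
$$

It is dual to the 1-Lipschitz functions that vanish at the exit $x=1$.

### 2.2. The closed loop and the speed law

We use the path representation of queues in series [14]. Let $w\ge1$ be an integer and $B=(a,b]$ an interval of integers. A *$w$-path* in $B\times\{1,\dots,K\}$ is made of steps of three kinds:

- horizontal steps $(i,k)\to(i+1,k)$;
- vertical steps $(i,k)\to(i,k+1)$;
- return steps $(i,K)\to(i+w,1)$.

Its weight is the sum of the $s_{i,k}$ over its vertices. Let $H_w(B)$ be the maximal weight, with $H_w(\emptyset)=0$. Optimal paths run from $(a+1,1)$ to $(b,K)$. If $w$ lots start at machine 1 and circulate forever, the $l$-th pass ends at the time $H_w((0,l])$.

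The existence and monotonicity of closed-loop throughputs are classical [1, 6]. We include the short proof of the properties that we need.

**Lemma 2.1.**

(a) *If $B$ is cut into two intervals $B',B''$, then $H_w(B)\le H_w(B')+H_w(B'')$. If instead $B',B''$ are the parts of $B$ on the two sides of a block of $w$ consecutive integers, then $H_w(B)\ge H_w(B')+H_w(B'')$.*

(b) *The limit $\theta_w=\lim_{l\to\infty}l/\mathbb EH_w((0,l])$ exists, and $l\le\theta_w\,\mathbb EH_w((0,l])\le l+w$.*

(c) *$\theta_w$ is nondecreasing, $\theta_w/w$ is nonincreasing, $\theta_1=1/n$, and $\theta_w\le\min\{1,w/n\}$.*

*Proof.* (a) For the first inequality, cut an optimal path. For the second, join optimal paths by one return step and one horizontal step.

(b) The function $h_w(l)=\mathbb EH_w((0,l])$ is subadditive, so $h_w(l)/l$ converges to its infimum. This gives the lower bound. The upper bound follows from $h_w(m(l+w))\ge m\,h_w(l)$ as $m\to\infty$.

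(c) A return step of size $w+1$ can be replaced by one of size $w$ and a horizontal step. Thus $H_{w+1}\le H_w$. Next, move the index $mw+j$ to $m(w+1)+j$ for $1\le j\le w$. After some horizontal steps are inserted, this turns $w$-paths into $(w+1)$-paths. Hence $h_w(mw)\le h_{w+1}(m(w+1))$, and so $w/\theta_w\le(w+1)/\theta_{w+1}$. Finally, a 1-path can visit every vertex, so $\theta_1=1/n$. A horizontal path at the slowest machine shows that $\theta_w\le1$. ∎

Put $\theta_0=0$. Define $\Theta$ by linear interpolation, and the speed law $\alpha$, through

$$
\Theta(w/n)=\theta_w,\qquad \alpha(W)=\Theta(W)/W.\tag{2.3}
$$

Then $\Theta$ is nondecreasing, and $\alpha$ is continuous and nonincreasing with $\alpha(0)=1$. We call any $\Theta$ with these properties a *clearing function*. In particular, no line of our class produces the traffic law $\alpha=\max\{0,1-W/W_0\}$.

**Example 2.2.** For $K$ identical exponential machines, the stationary law of the queue-length vector in the closed loop is uniform. Hence $\theta_w=w/(w+K-1)$, and $|\Theta(W)-W/(1+W)|\le2/K$ for all $W$. For identical deterministic machines, $\Theta(W)=\min\{W,1\}$.

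### 2.3. Lagrangian solutions and a contraction property

Following the Lagrangian approach of [15], we track parts. Their labels $\omega$ range over a bounded interval $\Omega$. Part $\omega$ has a release time $\sigma(\omega)\in[0,\infty]$ and a work content $\ell(\omega)\ge0$, where $\sigma$ is measurable and $\ell$ is integrable. When the set of parts present is $A$, with Lebesgue measure $|A|$, the velocity is

$$
v_A(\omega)=\alpha(|A|)\quad\text{(FIFO)},\qquad v_A(\omega)=\Theta'\big(|A\cap(-\infty,\omega)|\big)\quad\text{(PULL)}.
$$

The second case is used in section 5. There $\Theta$ is concave, $\Theta'$ is its left derivative, and $\Theta'(0)=1$. In both cases

$$
0\le v_A\le v_G\le1\ \text{ if }G\subseteq A,\qquad \int_Av_A\,d\omega=\Theta(|A|).\tag{2.4}
$$

**Definition 2.3.** A *Lagrangian solution* is a measurable function $R$, the remaining work, such that

$$
R(t,\omega)=\Big(\ell(\omega)-\int_0^t\mathbf 1_{\{s\ge\sigma(\omega)\}}v_{A_s}(\omega)\,ds\Big)^+,\qquad A_t=\{\sigma\le t,\ R(t,\cdot)>0\}.\tag{2.5}
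$$

Its load is $W(t)=|A_t|$.

Measure data of total mass at most $M$ are encoded on $\Omega=(-M,M)$ as follows.

- For $\omega<0$, put $\sigma=0$ and $\ell(\omega)=|\{x\in[0,1):\rho_{\rm in}([0,x])>-\omega\}|$.
- For $\omega>0$, put $\ell=1$ and $\sigma(\omega)=\inf\{t:U(t)\ge\omega\}$.

The state $\rho_t$ is the pushforward of Lebesgue measure on $A_t$ by $1-R(t,\cdot)$. In the FIFO case this is the Lagrangian solution of (1.1) in the sense of [15].

The next proposition is an instance of the link between order preservation and $L^1$ contraction [12].

**Proposition 2.4.** *There is exactly one Lagrangian solution. Let $R,\bar R$ be the solutions for two sets of data, and let $\chi(t)=|\{\sigma\le t\}\,\triangle\,\{\bar\sigma\le t\}|$. Then*

$$
\|R(t)-\bar R(t)\|_{L^1}+\int_0^t|\Theta(W)-\Theta(\bar W)|\,ds\le\|\ell-\bar\ell\|_{L^1}+2\int_0^t\chi\,ds.\tag{2.6}
$$

*In the FIFO case, if $\bar R$ is a solution for another clearing function $\bar\Theta$, then (2.6) holds with $t\sup_{[0,|\Omega|]}|\Theta-\bar\Theta|$ added on the right.*

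*Proof.* Iterate (2.5), starting from $A_t=\emptyset$. By (2.4), the functions $R$ and the sets $A_t$ increase at each iteration. Since $v_A$ is continuous along increasing sequences of sets, the limit is a solution.

For the estimate, put $E=\{R>\bar R\}$ and $G=A\cap\bar A$. For almost every $t$,

$$
\frac d{dt}\int(R-\bar R)^+=\int_{E\cap\bar A}v_{\bar A}+\int_{A\setminus E}v_A-\Theta(W).
$$

The sets $E\cap\bar A$ and $A\setminus E$ are disjoint. Apart from labels released in only one system, both lie in $G$. By (2.4), the right side is therefore at most $\Theta(|G|)-\Theta(W)+\chi$. Add the symmetric inequality and use $|G|\le\min\{W,\bar W\}$. This proves (2.6), and hence uniqueness. A change of the clearing function alters the sum of the two derivatives by at most $\bar W|\alpha(\bar W)-\bar\alpha(\bar W)|$. ∎

For $x<1$ we have $\rho_t([0,x])=|\{\sigma\le t,\ R(t)\ge1-x\}|$. Hence any two remaining-work functions with values in $[0,1]$, whether solutions or not, satisfy

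$$
\|\rho_t-\bar\rho_t\|\le\|R(t)-\bar R(t)\|_{L^1}+\chi(t).\tag{2.7}
$$

For measure data, $\|\ell-\bar\ell\|_{L^1}=\|\rho_{\rm in}-\bar\rho_{\rm in}\|$ and $\chi=|U-\bar U|$. Continuity with respect to the initial state was left open in [15]. For the speed laws (2.3), it holds in the norm (2.2) with Lipschitz constant one.

## 3. The Throughput of a Line with Varying Load

### 3.1. Overview of the argument

We show that $D(\tau)$ is close to $\int_0^\tau\theta_{w(\tau')}\,d\tau'$. Time is cut into pieces on which the load is constant up to a relative error of order $N^{-1/2}$. On each piece, the line is squeezed between two closed loops.

The difficulty is that the pieces and their loads depend on the schedule, and so possibly on the processing times. We therefore bound the closed-loop fluctuations for all choices of pieces at once. This costs only a constant factor, because successive loads are neighbors on a suitable grid.

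Throughout this section write

$$
\Delta_w(B)=\theta_wH_w(B)-|B|,\qquad S_i=\sum_ks_{i,k},
$$

where $|B|$ is the number of elements of $B$. In the two situations of Lemma 2.1(a), respectively,

$$
\Delta_w(B)\le\Delta_w(B')+\Delta_w(B''),\qquad \Delta_w(B)\ge\Delta_w(B')+\Delta_w(B'')-w.\tag{3.1}
$$

### 3.2. Fluctuations for a fixed load

The proof below adapts the variance bound for passage times [17] and the lattice-animal estimate of Martin [20].

**Lemma 3.1.** *For all $w$, $B$, and $\beta\ge1$,*

$$
\mathbb E\,\Delta_w(B)^2\le C(|B|+w^2),\qquad \mathbb E\,(S_i-2n-\beta)^+\le C/\beta.
$$

*Proof.* The Efron–Stein inequality [7, Theorem 3.1] states that $\operatorname{Var}H\le\sum_e\mathbb E[((H-H^{e})^+)^2]$, where $H^e$ is obtained by resampling the variable $s_e$. Resampling lowers $H_w(B)$ by at most $s_e$, and not at all if $e$ is off a chosen optimal path. Thus

$$
\operatorname{Var}H_w(B)\le\mathbb E\max_\pi\sum_{e\in\pi}s_e^2,
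$$

where we may assume that all paths $\pi$ start at the first vertex.

Merge consecutive machines into $K'\le n+1\le2n$ groups, each of total mean at most 2. For each index $i$ and each group, let $\bar s$ be the sum of the corresponding times. These sums are independent, and $\mathbb E\bar s^5\le(2\kappa)^5$. A path projects to a $w$-path of the merged line, and its sum of squares does not decrease. With $l=|B|$, the projection has at most $V=l+K'(l/w+1)$ vertices.

A vertex of such a path is determined by two numbers: how many horizontal steps and how many other steps precede it. Both are nondecreasing along the path. Hence, for $m\le V$, at most $\binom{\lfloor V\rfloor+m}{m}^2\le(2eV/m)^{2m}$ sets of $m$ vertices lie on a common path.

Each vertex satisfies $\bar s^2>y$ with probability at most $\epsilon_y=\min\{1,(2\kappa)^5y^{-5/2}\}$. The maximal number of such vertices on one path therefore has expectation at most

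$$
\sum_{m\ge1}\min\big\{1,(2eV\sqrt{\epsilon_y}/m)^{2m}\big\}\le\int_0^\infty\min\big\{1,(2eV\sqrt{\epsilon_y}/u)^2\big\}\,du=4eV\sqrt{\epsilon_y}.
$$

Integrating in $y$ gives $\operatorname{Var}H_w(B)\le CV$. By Lemma 2.1, $\theta_w^2V\le3l+2w$ and $0\le\mathbb E\Delta_w(B)\le w$. The first claim follows.

Independence and $m_k\le1$ give $\mathbb E(S_i-n)^4\le Cn^2$. Hence $\mathbb E(S_i-2n-\beta)^+\le Cn^2/(n+\beta)^3\le C/\beta$. ∎

### 3.3. Fluctuations along a sequence of loads

**Lemma 3.2.** *Fix positive integers $I,\beta$ and loads $w_1,\dots,w_m\in\{1,\dots,\beta\}$. There is a random variable $Z_\beta$ with $\mathbb EZ_\beta\le C(\beta+I/\beta)$ such that*

$$
\sum_{\nu=1}^Q|\Delta_{w_{h_\nu}}(B_\nu)|\le C\beta Q+Z_\beta .
$$

*This holds simultaneously for all $Q$, all sequences in $\{1,\dots,m\}$ with $h_1=1$ and $|h_{\nu+1}-h_\nu|\le1$, and all disjoint, possibly empty intervals $B_1,\dots,B_Q\subseteq(0,I]$ listed from left to right.*

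*Proof.* By Lemma 3.1 there is a constant $\Lambda=\Lambda(\kappa)\ge8$ such that

$$
\mathbb P\big(|\Delta_w(B)|>\Lambda\beta/8\big)\le2^{-14}\qquad\text{if }w\le\beta,\ |B|\le\beta^2.\tag{3.2}
$$

Call an interval $B$, of any length, *bad for $w$* if $|\Delta_w(B)|>\Lambda\beta$.

*Step 1: for fixed $w\le\beta$, the interval $(0,\beta^2]$ contains a bad interval with probability at most $2^{-12}$.*

We use Ottaviani's stopping argument twice. Suppose that some subinterval has $\Delta_w((a,b])>\Lambda\beta$, and take the least such $b$. Given $b$, the times with indices above $b$ keep their law. So with conditional probability at least $1/2$ we have $|\Delta_w((b+w,\beta^2])|\le\Lambda\beta/8$. Since $w\le\Lambda\beta/8$, (3.1) then gives $\Delta_w((a,\beta^2])>3\Lambda\beta/4$.

Now consider the event that some $a$ has this last property, and take the largest such $a$. The same argument, applied to $(0,a-w]$, gives $\Delta_w((0,\beta^2])>\Lambda\beta/2$ with conditional probability at least $1/2$.

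Negative deviations are treated in the same way, using the first inequality of (3.1) and omitting no indices. The probability in question is thus at most $4\,\mathbb P(|\Delta_w((0,\beta^2])|>\Lambda\beta/2)\le2^{-12}$.

*Step 2: counting bad intervals.*

For a configuration $(h_\nu,B_\nu)_{\nu\le Q}$, let $z_\nu$ be the maximal number of disjoint subintervals of $B_\nu$ that are bad for $w_{h_\nu}$. Put $z=\sum_\nu z_\nu$. Encode the configuration by a word in four letters: for each $\nu$, write $h_\nu-h_{\nu-1}$ (with $h_0=1$), followed by $z_\nu$ stars. For given $z$, there are at most $2\cdot16^z$ words with $Q\le z$.

A word prescribes a load for each of its $z$ stars. Put $b_0=0$, and let $b_i$ be the least index such that $(b_{i-1},b_i]$ contains an interval that is bad for the $i$-th of these loads. The $b_i$ are stopping times. If the word is realized by some configuration, then $b_z\le I$.

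If also $z\ge2I/\beta^2$, then at least $z/2$ of the increments $b_i-b_{i-1}$ are at most $\beta^2$. By Step 1, applied conditionally at each $b_{i-1}$, this has probability at most $2^z2^{-6z}$.

Let $\zeta$ be the largest $z$ realized by a configuration with $Q\le z$, or $0$ if there is none. Summing over words gives $\mathbb P(\zeta=z)\le2^{1-z}$ for $z\ge2I/\beta^2$. Thus $\mathbb E\zeta\le2I/\beta^2+4$, and every configuration satisfies $z\le Q+\zeta$.

*Step 3: from the count to the sum.*

Put $Y_i=(S_i-2n-\beta)^+$, so that $\theta_wS_i\le3\beta+Y_i$ for $w\le\beta$. If $(a,b]$ is bad and $(a,b-1]$ is not, then

$$
-\Lambda\beta-1\le\Delta_w((a,b])\le(\Lambda+3)\beta+Y_b.
$$

Repeatedly cut off the shortest bad initial segment of $B_\nu$. After at most $z_\nu$ cuts the remainder is not bad, and (3.1) bounds $\Delta_w(B_\nu)$ from above. For the lower bound, do the same but discard $w$ indices after each cut. Together these give

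$$
|\Delta_{w_{h_\nu}}(B_\nu)|\le(\Lambda+3)\beta(z_\nu+1)+\sum_{i\in B_\nu}Y_i.
$$

By Step 2 and Lemma 3.1, we may take $Z_\beta=(\Lambda+3)\beta\zeta+\sum_{i\le I}Y_i$. ∎

### 3.4. Comparison with closed loops

We now forget which pass belongs to which lot. Passes arrive at machine 1 at times $0\le c_{1,0}\le c_{2,0}\le\cdots$, and they leave machine $k$ at the times

$$
c_{i,k}=\max\{c_{i-1,k},c_{i,k-1}\}+s_{i,k},\qquad c_{0,k}=0.\tag{3.3}
$$

As before, $D(\tau)$ counts completed passes and $w(\tau)$ counts passes in the line. Thus $D+w$ counts arrivals. Call an arrival sequence *admissible* if it has at most $JN$ terms and $w$ is a sum of at most $J$ indicator functions $\mathbf 1_{[r_j,e_j)}$. Every release schedule of the factory yields an admissible sequence.

**Lemma 3.3.** *Let $p,q$ be integers with $1\le p\le w\le q$ on $P=[\tau_1,\tau_2)$. Put $a=D(\tau_1)$ and $b=D(\tau_2)$, and let $u_P$ be the length of $\{\tau\in P:D(\tau)=b\}$. Then*

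$$
H_q((a+q,b])\le|P|\le H_p((a,b])+u_P.
$$

*Proof.* The passes in $(a+q,b]$ arrive after $\tau_1$ and end by $\tau_2$. Since $w\le q$, such a pass $i$ does not arrive before pass $i-q$ has ended. The operations along any $q$-path are therefore carried out one after another within $[\tau_1,\tau_2]$. This proves the first inequality.

If $a=b$, then $u_P=|P|$. Otherwise, for $a<i\le b$, let $\hat c_{i,k}$ be $\tau_1$ plus the maximal weight of a $p$-path from $(a+1,1)$ to $(i,k)$. If $\hat c_{b,K}\ge\tau_2$, we are done. If not, all $\hat c_{i,k}$ lie in $P$, and induction in (3.3) gives $c_{i,k}\le\hat c_{i,k}$. Indeed, a pass $i\le a+p$ has arrived by time $\tau_1$. A pass $i>a+p$ has arrived by time $\hat c_{i-p,K}$, because at that time $D\ge i-p$ and $w\ge p$. Finally, $u_P=\tau_2-c_{b,K}\ge\tau_2-\hat c_{b,K}$. ∎

**Theorem 3.4.** *Let $\lambda=\lceil\sqrt N\rceil$. There is a random variable $Z$, a function of the processing times only, with $\mathbb EZ\le CJ\sqrt N$ and with the following property. For every admissible arrival sequence and every $\tau$, the set $\{w>0\}\cap[0,\tau)$ is a finite disjoint union of pieces $P=[\tau_1,\tau_2)$, with integers $p=p_P$ and $q=q_P$, such that:*

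(P1) *$1\le p\le w\le q\le(1+3/\lambda)p$ on $P$.*

(P2) *At most $p/\lambda$ of the times $r_j,e_j$, counted with multiplicity, lie in the interior of $P$.*

(P3) *With $d_P=D(\tau_2)-D(\tau_1)$ and $\varepsilon_P=\max_{p\le v\le q}\big|\theta_v|P|-d_P\big|$, we have $\sum_P(q_P+d_P/\lambda+\varepsilon_P)\le Z$.*

*In particular,*

$$
\sup_\tau\Big|D(\tau)-\int_0^\tau\theta_{w(\tau')}\,d\tau'\Big|\le Z.\tag{3.4}
$$

*Proof.* Define a grid by $g_0=0$ and $g_{h+1}=g_h+f_h$, where $f_h=\max\{1,\lfloor g_h/\lambda\rfloor\}$. For $h\ge1$ put $p_h=g_{h-1}+1$ and $q_h=g_{h+1}-1$. We have $f_h-1\le g_h/\lambda$, $g_h\le2p_h$, and $p_h\le2\lambda f_{h-1}$. Therefore

$$
q_h-p_h\le3p_h/\lambda,\qquad f_{h-1}-1\le p_h/\lambda,\qquad q_h+\lambda\le9\lambda f_{h-1}.\tag{3.5}
$$

List the events $r_j,e_j$ in order of time, breaking ties arbitrarily. The successive loads form a nonnegative walk $y_0,y_1,\dots$ from $0$ to $0$, with at most $2J$ steps $\pm1$. Each term is the value of $w$ on a possibly empty time interval.

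Say that the $m$-th term has *level* $h$ if $g_h$ is the last grid point visited by $y_0,\dots,y_m$. Terms of level $0$ vanish, and terms of level $h\ge1$ lie in $[p_h,q_h]$. A maximal run of level $h\ge1$ has $s\ge f_{h-1}$ terms, since the walk must travel from $g_h$ to $g_{h\pm1}$. Cut it into $\lceil s/f_{h-1}\rceil\le2s/f_{h-1}$ blocks of at most $f_{h-1}$ terms.

The pieces are the time intervals of these blocks, intersected with $[0,\tau)$, with $p=p_h$ and $q=q_h$. Empty pieces are kept until the end of the proof. Now (3.5) gives (P1), (P2), and

$$
\sum_P(q_P+\lambda)\le36\lambda J.\tag{3.6}
$$

Also, $\sum_Pd_P=D(\tau)\le JN$.

In the notation of Lemma 3.3, put $\xi_P=|\Delta_p((a,b])|+\theta_pu_P$. Then

$$
\theta_p|P|\le d_P+\xi_P,\qquad \theta_q|P|\ge d_P-q-|\Delta_q((a+q,b])|.
$$

By Lemma 2.1(c), $0\le\theta_q-\theta_p\le3\theta_p/\lambda$. Hence

$$
\varepsilon_P\le3d_P/\lambda+q+4\xi_P+|\Delta_q((a+q,b])|.\tag{3.7}
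$$

It remains to sum the terms $\theta_pu_P$ and the deviations $\Delta$.

While $D=b$ and $w\ge1$, pass $b+1$ leads the line and never waits. So the $u_P$ of all pieces with $D(\tau_2)=b$ add up to at most $S_{b+1}$. Since $u\mapsto(u-2n-\lambda)^+$ is superadditive on $[0,\infty)$,

$$
\sum_P\theta_{p_P}u_P\le\sum_P(2p_P+\lambda)+\sum_{i\le JN}(S_i-2n-\lambda)^+ .
$$

By Lemma 3.1, the last sum has expectation at most $CJN/\lambda$.

For the deviations, assign each level $h\ge1$ to the least $\beta\in\{\lambda,2\lambda,4\lambda,\dots\}$ with $q_h\le\beta$. For levels that occur, $\beta\le\lambda+2q_h\le\lambda+8J$. The levels of one class $\beta$ are consecutive. The level of the walk starts at $0$ and changes by at most one at a time. Hence the pieces of one class, taken in order of time, start at the lowest level of the class and change level by at most one.

Lemma 3.2, with $I=JN$, therefore applies twice to each class, once with the loads $p_h$ and once with the loads $q_h$. It bounds the sum of all deviations by $C\sum_P(\lambda+2q_P)+Z'$. Here $Z'$ does not depend on the arrivals or on $\tau$, and

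$$
\mathbb EZ'\le C\sum_{\beta\le\lambda+8J}(\beta+JN/\beta)\le C(\lambda+J+JN/\lambda).
$$

Together with (3.6) and (3.7), this proves (P3). The difference in (3.4) is at most $\sum_P\varepsilon_P$. ∎

## 4. Convergence to the Measure-Valued Solution

### 4.1. The main theorem

For the data (2.1), each lot corresponds to a cell of labels of length $1/n$. On the cell of lot $j$ put $\hat R(t,\omega)=(N_j-L_j(nNt))/N$. The other labels are never present and can be ignored. Let $\hat A_t$ be the union of the cells of the lots present.

For $\omega$ in the interior of the cell of lot $j$, define

$$
\eta_j(t)=L_j(nNt)-N\int_0^t\mathbf 1_{\hat A_s}(\omega)\,v_{\hat A_s}(\omega)\,ds,\qquad
\eta^T=\sup_{t\le T}\frac1{nN}\sum_j|\eta_j(t)|.
$$

Thus $\eta_j$ compares the true progress of a lot with the progress predicted from the true load. The next lemma regards the factory as an exact solution with slightly wrong work contents.

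**Lemma 4.1.** *Suppose that each lot has positive velocity $v_{\hat A_s}$ on some time interval that ends at its exit. Then*

$$
\sup_{t\le T}\|\hat\rho_t-\rho_t\|\le3\eta^T,\qquad\int_0^T|\Theta(\hat W)-\Theta(W)|\,dt\le\eta^T.
$$

*Proof.* For $t\le T$ put $\tilde R(t)=\hat R(T)+\int_t^T\mathbf 1_{\hat A_s}v_{\hat A_s}\,ds$. By hypothesis, $\tilde R>0$ exactly where $\hat R>0$. So on $[0,T]$, the function $\tilde R$ is the Lagrangian solution with the given release times and the work contents $\tilde R(0)$. Its load is $\hat W$.

On the cell of lot $j$ we have $\tilde R(t)-\hat R(t)=(\eta_j(t)-\eta_j(T))/N$. Hence $\|\tilde R(0)-\ell\|_{L^1}\le\eta^T$ and $\|\tilde R(t)-\hat R(t)\|_{L^1}\le2\eta^T$. Now apply (2.6) and (2.7). ∎

**Theorem 4.2.** *Consider a FIFO line that satisfies the blanket assumption, with any $K$, $J$, and $N$. There is a random variable $\mathcal E$, a function of the processing times only, with*

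$$
\mathbb E\,\mathcal E\le C(\kappa)\,M\,N^{-1/2}
$$

*and with the following property. For every choice of the release times and the initial lots, the Lagrangian solution $\rho$ of (1.1), with data (2.1) and speed law (2.3), satisfies*

$$
\sup_{t\ge0}\|\hat\rho_t-\rho_t\|+\int_0^\infty|\Theta(\hat W(t))-\Theta(W(t))|\,dt\le\mathcal E.
$$

*Proof.* In factory time, the predicted progress of a lot is $\theta_w/w$ passes per unit of time while it is present. Fix $t$, and apply Theorem 3.4 with $\tau=nNt$. Consider one piece $P=[\tau_1,\tau_2)$, and drop the subscript $P$. The passes that end in $(\tau_1,\tau_2]$ have the indices $(a,a+d]$, where $a=D(\tau_1)$.

Suppose that a lot ends pass $i$ at a time $\tau'\in P$ and returns. Its next pass then has the index $D(\tau')+w(\tau')=i+w(\tau')$. So successive indices of one lot differ by at least $p$ and at most $q$. A lot present at $\tau_1$ holds an index at most $a+q$. Consequently, every lot completes at most $d/p+1$ passes in $(\tau_1,\tau_2]$. A lot that is present throughout $P$ completes at least $d/q-1$.

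For a lot present throughout $P$, the predicted progress lies between

$$
\frac{\theta_q|P|}q\ge\frac{d-\varepsilon}q\qquad\text{and}\qquad\frac{\theta_p|P|}p\le\frac{d+\varepsilon}p.
$$

Its error on $P$ is therefore at most $d(1/p-1/q)+1+\varepsilon/p$. There are at most $q$ such lots. By (P1), their errors add up to at most $3d/\lambda+q+4\varepsilon$.

By (P2), at most $p/\lambda$ other lots are present at some time in $P$. For each of them, both the true and the predicted progress lie in $[0,(d+\varepsilon)/p+1]$. Their errors add up to at most $d/\lambda+\varepsilon+q$.

Summing over the pieces, (P3) gives $\sum_j|\eta_j(t)|\le5Z$ for all $t$. Since $\alpha>0$, Lemma 4.1 applies for every $T$. We may take $\mathcal E=20Z/(nN)$. ∎

**Remark 4.3.** Consider a sequence of lines with $N\to\infty$ and with $\kappa$ and $M$ bounded. Suppose that $\Theta$ converges locally uniformly to a clearing function, that $\rho_{\rm in}$ converges in the norm (2.2), and that $U$ converges in $L^1_{\rm loc}$. By Theorem 4.2, Proposition 2.4, and (2.7),

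$$
\mathbb E\int_0^T\|\hat\rho_t-\rho_t\|\,dt\to0,
$$

where $\rho$ solves (1.1) with the limiting speed law and data. No relation between $K$, $J$, and $N$ is required.

### 4.2. Sharpness of the rate and of the hypotheses

**Example 4.4.** The exponent $1/2$ cannot be improved. Take one exponential machine and one lot, released at time $0$ with $N_1=N$. Then $M=1$, and $\|\hat\rho_{1/2}-\rho_{1/2}\|=|\min\{\Pi/N,1\}-1/2|$, where $\Pi$ is Poisson with mean $N/2$. The expectation is of exact order $N^{-1/2}$.

**Example 4.5.** Having many machines does not replace having many passes. Take $K$ identical deterministic machines, and release $K$ lots with $N_j=N$ at time $0$. In (1.1), all mass exits at $t=1$. In the factory, lot $j$ exits at $\tau=KN+j-1$. The integral in Theorem 4.2 equals $(K-1)/(2KN)$, which does not vanish as $K\to\infty$.

**Example 4.6.** If the processing times may depend on the layer, the macroscopic data no longer determine the limit. Take two machines. Let the odd passes of each lot need the times $(1,0)$ and the even passes $(0,1)$. A lot with time zero still waits for its turn.

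If three lots are released at time $0$, then at time $3$ all three are at machine 2 on an even pass. This state recurs at time $7$, so the lots finish at time $2N+O(1)$. Now postpone the third release to time $3/2$. Odd and even passes then alternate in the line, both machines are busy from time $2$ on, and the lots finish at time $3N/2+O(1)$. Yet the two scaled influxes have the same limit.

### 4.3. Optimal control of the factory

The $L^1$ backlog cost motivated the use of measures in [15]. Fix the initial lots, the number $J$, a horizon $T$, and a cumulative demand $Y_d\in L^1(0,T)$. The cumulative outflux is $Y=\rho_{\rm in}([0,1))+U-W$, and the cost is $\int_0^T|Y-Y_d|\,dt$. For the factory, replace $W$ by $\hat W$. Lots that are not wanted are released after the horizon.

**Corollary 4.7.** *Consider $K$ identical exponential machines, and the model (1.1) with $\alpha(W)=1/(1+W)$. Among the influxes on $[0,T]$ of mass at most $M-\rho_{\rm in}([0,1))$, the cost of the model attains its minimum $\mathcal J_*$, say at the cumulative influx $U_*$. With an absolute constant $C$, put*

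$$
\epsilon=C(1+M)^2\big(MN^{-1/2}+T/K\big).
$$

*Every release policy for the factory, even one that knows all processing times in advance, has expected cost at least $\mathcal J_*-\epsilon$. The fixed schedule $\lfloor KU_*\rfloor/K$ has expected cost at most $\mathcal J_*+\epsilon$.*

*Proof.* On $[0,M]$, the function $W/(1+W)$ has slope at least $(1+M)^{-2}$. By (2.6), the cost of the model is Lipschitz in $U\in L^1(0,T)$, with constant $3(1+M)^2$. Helly's selection theorem gives a minimizer. Rounding it changes the cost by at most $3(1+M)^2T/K$.

For any schedule, compare the solution of the model with the solution $\tilde R$ from the proof of Lemma 4.1. The last part of Proposition 2.4 and Example 2.2 give

$$
\int_0^T|\hat W-W|\,dt\le(1+M)^2(\mathcal E+2T/K).
$$

This bounds the difference of the two costs for all schedules at once. Both claims follow. ∎

## 5. The Dispatch Policies PULL and PUSH

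### 5.1. Priority classes

Under PULL, each machine serves the lot with the fewest remaining passes. Under PUSH, it serves the lot with the most. Ties are resolved in order of arrival. Describing such rules through the load of higher priority goes back to the formal kinetic models of [3, 21], and weighted-load equations are analyzed in [16]. We show that the factory selects the speed $\Theta'=(W\alpha)'$ at that load, rather than $\alpha$. For the customary law this is $1/(1+W)^2$.

In this section the machines are exponential and the priorities are preemptive. The machines have independent Poisson clocks of rates $1/m_k$, and each ring ends the operation in progress. The release times are stopping times, so feedback is allowed. We fix $T$, and may assume that all lots are released by the macroscopic time $T+1$. All constants are absolute.

The throughput of a closed network of exponential single-server stations is concave in its population [23]. Hence $\Theta$ is concave.

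Lots with equally many remaining operations are at the same machine and are served in order of arrival. So under both policies, no lot overtakes another in its stage of completion. In particular, $N_j-L_j$ is nondecreasing in $j$, and the lots present have consecutive labels.

A *priority class* $\mathcal C$ is a set of passes of the following kind:

- under PULL, all passes of the lots $1,\dots,j$;
- under PUSH, all passes that start at a stage $x<m/N$, for some $m\in\{1,\dots,N\}$.

Let $D_{\mathcal C}$ and $w_{\mathcal C}$ count its completed and its current passes.

**Lemma 5.1.** *For every priority class, $\ \mathbb E\sup_\tau\big|D_{\mathcal C}(\tau)-\int_0^\tau\theta_{w_{\mathcal C}}\big|\le CJ\sqrt N$.*

*Proof.* A machine works on $\mathcal C$ whenever it holds a pass of $\mathcal C$. Count the completions of $\mathcal C$ at each machine, and after the last exit continue by counting all rings of its clock. These point processes have no common jumps, and their compensators are continuous and unbounded. Meyer's theorem [8] states that such processes, each run on the time scale of its own compensator, are independent unit Poisson processes.

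So the amounts of time $s_{i,k}$ that machine $k$ devotes to $\mathcal C$ between successive completions are part of an array of independent exponential variables with means $m_k$. The completion times of $\mathcal C$ obey (3.3) with this array. The passes of one lot in $\mathcal C$ are consecutive, so the arrival sequence is admissible. It depends on the array, but (3.4) holds for all admissible sequences at once. ∎

### 5.2. The limit under PULL

Away from point masses, the PULL solution of Definition 2.3 moves with the velocity $\Theta'(\rho_t((x,1)))$.

**Theorem 5.2.** *Under PULL, the Lagrangian PULL solution $\rho$ with data (2.1) satisfies*

$$
\mathbb E\sup_{t\le T}\|\hat\rho_t-\rho_t\|\le C(1+T)MN^{-1/4}.
$$

*Proof.* Let $w_j$ be the number of lots among $1,\dots,j$ that are present. In factory time, the predicted speed of lot $j$ is $\theta_{w_j}-\theta_{w_{j-1}}$. Just before its exit, a lot is the first one present and has speed $1/n$. Thus Lemma 4.1 applies.

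The predicted speeds telescope. By Lemma 5.1, the sums $G_j=\eta_1+\dots+\eta_j$ satisfy $\mathbb E\sup_t|G_j(t)|\le CJ\sqrt N$.

The sequence $j\mapsto L_j=N_j-(N_j-L_j)$ has total variation at most $2N$. By concavity, the sequence of predicted speeds has total variation at most $2/n$ at each time. Hence $j\mapsto\eta_j(t)$ has total variation at most $2N(1+T)$ for $t\le T$.

Cut $\{1,\dots,J\}$ into at most $Q=\lceil N^{1/4}\rceil$ fixed blocks of at most $J/Q+1$ consecutive labels. If $\eta_j(t)$ keeps its sign on a block, then $\sum|\eta_j(t)|$ over the block is the absolute difference of two of the $G_j(t)$. Otherwise it is at most $J/Q$ times the oscillation of $\eta_j(t)$ on the block. Therefore

$$
\mathbb E\sup_{t\le T}\sum_j|\eta_j(t)|\le CQJ\sqrt N+2JN(1+T)/Q\le C(1+T)JN^{3/4}.
$$

Divide by $nN$ and use Lemma 4.1. ∎

### 5.3. The limit under PUSH

Here the limit equation for $F(t,x)=\rho_t([0,x])$ is $\partial_tF+\partial_x\Theta(F)=\mu$. Away from point masses, the velocity is $\Theta'(F)$.

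**Definition 5.3.** Consider a measurable curve of nonnegative measures of mass at most $M$. Its *residual* is

$$
\gamma(t,x)=\int_0^x\big(F(t,y)-\rho_{\rm in}([0,y])-U(t)\big)\,dy+\int_0^t\Theta(F(s,x))\,ds.
$$

The curve is a *weak PUSH solution* if $\gamma(t,\cdot)=0$ almost everywhere, for every $t$.

No separate entropy condition is needed, because $F$ is monotone in $x$. The following estimate is in the spirit of the one-sided Lipschitz theory of [24].

**Lemma 5.4.** *For data of total mass at most $M$, there is exactly one weak PUSH solution. If two curves have residuals with $\sup_{t\le T}\int_0^1|\gamma-\bar\gamma|\,dx\le\epsilon$, then*

$$
\sup_{t\le T}\|\rho_t-\bar\rho_t\|\le5M^{1/2}\big(\epsilon+\sqrt{2MT\epsilon}\big)^{1/2}.\tag{5.1}
$$

*Proof.* Put $z(t,x)=\int_0^x(F-\bar F)\,dy$ and $g=\gamma-\bar\gamma$. Then $z-g=-\int_0^ta\,z_x\,ds$, where

$$
a=\int_0^1\Theta'\big(uF+(1-u)\bar F\big)\,du\in[0,1].
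$$

The function $a$ is nonincreasing in $x$, and $z(t,0)=0$. Hence $\int_0^1a\,z\,z_x\,dx\ge0$. Since $|z_x|\le M$,

$$
\frac d{dt}\int_0^1(z-g)^2\,dx\le2\int_0^1g\,a\,z_x\,dx\le2M\epsilon.
$$

Thus $\|z(t)\|_{L^1}\le\epsilon+\sqrt{2MT\epsilon}$.

The function $z_x$ has total variation at most $2M$. Comparing it with a difference quotient of step $h\le1$ gives $\|z_x\|_{L^1}\le2\|z\|_{L^1}/h+3Mh$. The choice $h=(\|z\|_{L^1}/M)^{1/2}$ proves (5.1), and hence uniqueness.

For existence, fix an integer $m$, put $F_0=0$, extend $\Theta$ by zero to negative arguments, and solve the Lipschitz system

$$
F_i(t)=\rho_{\rm in}([0,i/m))+U(t)-m\int_0^t\big(\Theta(F_i)-\Theta(F_{i-1})\big)\,ds,\qquad1\le i\le m.
$$

The differences $F_i-F_{i-1}$ satisfy a linear system with nonnegative off-diagonal coefficients, initial values, and source. Hence $0\le F_1\le\dots\le F_m$, and the last equation gives $F_m\le M$.

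Set $F=F_i$ on $[(i-1)/m,i/m)$. Summing the first $i$ equations shows that $|\gamma|\le2M/m$. By (5.1), these curves form a Cauchy sequence as $m\to\infty$. Their limit is a weak solution. ∎

**Theorem 5.5.** *Under PUSH, the weak PUSH solution $\rho$ with data (2.1) satisfies*

$$
\mathbb E\sup_{t\le T}\|\hat\rho_t-\rho_t\|\le C(1+T)MN^{-1/8}.
$$

*Proof.* Let $\hat F$ and $\hat\gamma$ belong to $\hat\rho$, and let $\mathcal C$ be the class of passes that start below $m/N$. For $x\in[(m-1)/N,m/N)$ we have $n\hat F(t,x)=w_{\mathcal C}(nNt)$. Moreover, $nN\int_0^{m/N}\hat F(t,y)\,dy$ is the number of passes in $\mathcal C$ that the released lots have yet to complete. Hence, for these $x$,

$$
|\hat\gamma(t,x)|\le\frac1{nN}\Big|D_{\mathcal C}(nNt)-\int_0^{nNt}\theta_{w_{\mathcal C}}\Big|+\frac MN.
$$

By Lemma 5.1, $\mathbb E\sup_{t\le T}\int_0^1|\hat\gamma|\,dx\le CMN^{-1/2}$. Now apply (5.1) and Jensen's inequality. ∎

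**Example 5.6.** Take $\Theta(W)=W/(1+W)$, no influx, and Lebesgue measure as the initial state. For $t\le1/2$, the solution has $F=0$ for $x<t$, and it is determined by $x=F+t/(1+F)^2$ for $x\ge t$.

For $1/2<t<9/8$, it has $F=0$ to the left of $x=\sqrt{2t}-1/2$, and to the right it is the largest root of the same equation. The jump has the size $f=\sqrt{2t}-1$. It moves with the speed $1/\sqrt{2t}=\Theta(f)/f$, as the Rankine–Hugoniot condition requires. Thus a point mass grows out of a constant density, without any impulsive control.

## 6. Conclusion and outlook

The model (1.1), together with its measure-valued solutions, is the limit of a FIFO re-entrant line as the number of passes grows. The rate $N^{-1/2}$ is sharp, and it is uniform in the size of the factory, in time, and in the control. The closed-loop throughput determines the speed law. For exponential machines it also determines the limits under PULL and PUSH, and under PUSH the setting of measures cannot be avoided.

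Several questions remain. We do not claim that the exponents in section 5 are optimal. Example 4.5 leaves room for the rate $1/N$ in very large FIFO lines. Our proofs use that each pass visits every machine once, and that lots keep their order within a pass or a priority class. Parallel machines, repeated visits within a layer, and nonpreemptive priorities require further ideas. Example 4.6 shows that for layer-dependent processing times a continuum model must record more than the measure $\rho_t$.
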